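# The noncommutative Borsuk–Ulam conjecture for compact matrix quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the compact matrix quantum groups, in full or reduced form, that satisfy the noncommutative Borsuk–Ulam conjecture of Baum, Dąbrowski and Hajac. They are exactly those with a non-trivial classical point. In particular, the conjecture fails for the finite quantum group $\mathbb C[A_5]$ and for $C^*_r(F_2)$.

## 1. Introduction

Hajac, Nest, Pask, Sims and Zieliński [HNPSZ] distinguished the line bundles associated to their quantum odd spheres by pulling them back along equivariant maps. Hajac and Maszczyk [HM] extended this method to iterated joins of compact quantum groups. Behind these results is the expectation that a quantum principal bundle always becomes more twisted when joined with its structure group. This was made precise in [BDH], as follows.

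Let $(H,\Delta)$ be a compact quantum group with injective coproduct, dense Hopf $*$-algebra $\mathcal O$ and counit $\varepsilon$. A *coaction* on a non-zero unital C\*-algebra $A$ is an injective, unital, coassociative $*$-homomorphism $\delta:A\to A\otimes H$ such that $\delta(A)(1\otimes H)$ has dense span. It is *free* if $(A\otimes1)\delta(A)$ has dense span. The *join*
$$A\circledast H=\{f\in C([0,1],A\otimes H): f(0)\in 1\otimes H,\ f(1)\in\delta(A)\}$$
carries the coaction $\mathrm{id}\otimes\Delta$. The conjecture [BDH, Conjecture 2.3, type 1] says that every non-trivial $H$ has the following property.

> **(BU)** For no free coaction on any $A$ is there an equivariant unital $*$-homomorphism $A\to A\circledast H$.

**Previous results.**

- Dąbrowski, Hajac and Neshveyev [DHN, Theorem 2.2], building on Passer [P], proved (BU) when $H$ has a character $\chi\ne\varepsilon$ of finite convolution order.
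- Gardella, Hajac, Tobolski and Wu [GHTW] proved it for coactions whose restriction to a non-trivial classical subgroup has finite local-triviality dimension.
- Chirvasitu and Passer [CP] showed that no index-type invariant can prove (BU) for duals of finite perfect groups. They left (BU) itself open for these.
- Chirvasitu and A. Dąbrowski [CD] recently disproved the conjecture in its full generality: a non-trivial compact abelian group fails (BU) exactly when it is torsion-free and profinite.

The counterexamples in [CD] use an infinite tower of finite quotients and are not matrix groups. All non-trivial compact Lie groups satisfy (BU). To my knowledge, (BU) was undecided for every non-trivial compact matrix quantum group without a non-trivial character, even for finite ones. We prove that the hypothesis of [DHN] is necessary.

**Theorem A.** *Let $H$ be the full or the reduced C\*-algebra of a non-trivial compact matrix quantum group. Then $H$ satisfies (BU) if and only if $H$ has a character other than the counit.*

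The new direction follows from the next theorem.

**Theorem B.** *Property (BU) fails, with $A$ separable, in each of these cases:*

1. *$\mathcal O$ is finitely generated and has no $*$-character other than $\varepsilon$;*
2. *$H$ is separable and has no characters.*

**Corollary.**

- *A finite quantum group satisfies (BU) if and only if it has a non-trivial character. Thus $\mathbb C[A_5]$ is a counterexample.*
- *Let $\Gamma$ be a finitely generated group. Then $C^*(\Gamma)$ satisfies (BU) if and only if $\Gamma$ is not perfect, and $C_r^*(\Gamma)$ does if and only if $\Gamma$ is amenable and not perfect.*
- *For $O_N^+$ ($N\ge3$), $U_N^+$ ($N\ge2$) and $S_N^+$ ($N\ge5$), which are not coamenable, (BU) holds in the full form and fails in the reduced form.*

We do not classify all intermediate completions, or all non-matrix quantum groups.

**Method.** Without classical points, a bundle can twist only where its base algebra is noncommutative. We measure noncommutativity by counting order zero maps from $M_2$, called colours. Taking $N$ commuting copies reduces $r$ colours to $8$, with $\log N$ much smaller than $r$ (§3). Reconciling the trivializations of the $N$ copies costs only $O(\log N)$ colours (§5). So the number of colours stays bounded under repeated joins. The resulting divisibility keeps the associated modules uniformly small (§6). This gives an infinite tower of null-homotopic equivariant maps, and we take its shift (§7), as is done in [CD].

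Section 3 is related to a question of Dadarlat–Toms and Kirchberg–Rørdam [KR] on embedding the Jiang–Su algebra in infinite tensor powers, which was answered in [O]. We need a non-unital, quantitative statement and prove it from scratch. Counting colours is a variant of the weak divisibility numbers of [RR].

## 2. Colours

In §§2–3 tensor products are maximal, so the results apply to arbitrary commuting copies of an algebra.

We write $[a]$ for the Cuntz class of $a\ge0$, and $\mathrm{her}(a)=\overline{aBa}$. We use these standard facts.

- If $\|a-b\|<\eta$, then $[(a-\eta)_+]\le[b]$.
- If $[a]\le[b]$ and $\eta>0$, then $(a-\eta)_+=d^*d$ with $dd^*\in\mathrm{her}((b-\eta')_+)$ for some $\eta'>0$.
- If $a$ lies in the closed ideal generated by $b$, then $[(a-\eta)_+]\le C[b]$ for some integer $C$.
- Cuntz inequalities that hold in commuting subalgebras can be multiplied.

Order zero maps are completely positive and contractive. Those from $M_K$ correspond to homomorphisms from $C_0((0,1],M_K)$ [WZ], and this cone is projective [L].

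For commuting $a,b\ge0$, write $a\sqsubset b$ if $a$ vanishes wherever $b$ does on their joint spectrum. Then $a\in\mathrm{her}(b)$. Write $a\asymp b$ if also $b\sqsubset a$.

For $g$ in a unital algebra $B$, let $g_i\in B^{\otimes N}$ be its $i$-th copy. For $g\ge0$, let $T_{N,k}(g)$ be the $\lceil k\rceil$-th largest of $g_1,\dots,g_N$, defined by functional calculus. Then
$$T_{N,k}(g)\asymp\sum_{|S|=\lceil k\rceil}\ \prod_{i\in S}g_i.\tag{1}$$

The next lemma uses a path to the flip, a device from [W].

**Lemma 2.1.** *Let $\phi_1,\dots,\phi_N$ be order zero maps from $M_K$ with commuting ranges. The algebra they generate contains order zero maps $\phi_{(1)},\dots,\phi_{(N)}$ with commuting ranges such that $\phi_{(k)}(1)$ is the $k$-th largest of the $\phi_i(1)$.*

*Proof.* By bubble sort it suffices to treat $N=2$. We may work in the universal algebra of continuous $f:[0,1]^2\to M_K\otimes M_K$ with $f(s,0)\in M_K\otimes1$ and $f(0,t)\in1\otimes M_K$. Take a unitary path $(w_\theta)$ from $1$ to the flip, and put $w=w_{t/(s+t)}$. Set
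$$\phi_{(1)}(x)=\max(s,t)\,w(x\otimes1)w^*,\qquad \phi_{(2)}(x)=\min(s,t)\,w(1\otimes x)w^*.\qquad\square$$

A *colour* in $B$ is an order zero map $M_2\to B$. An element is *$r$-coloured in $B$* if it is a limit of elements $\sum_{c=1}^rb_c\phi_c(1)$, with $b_c\in B$ and colours $\phi_c$. The colours may vary along the approximation.

**Lemma 2.2.**

(a) *The $r$-coloured elements form a closed set, stable under left multiplication and preserved by homomorphisms. The sum of an $r$-coloured and an $r'$-coloured element is $(r+r')$-coloured.*

(b) *If $g\ge0$ and $[g]\le\sum_{c=1}^r[\phi_c(1)]$ for colours $\phi_c$, then $g$ is $4r$-coloured.*

(c) *If $g$ is an $r$-coloured positive contraction and $\eta>0$, then $(g-\eta)_+=\sum_{c=1}^rd_c^*\phi_c(1)d_c$ for some colours $\phi_c$ and contractions $d_c$.*

(d) *A finite sum of elements that are $r$-coloured in mutually commuting subalgebras is $r$-coloured.*

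(e) *Let $I\subset B$ be a closed ideal and $\Phi:M_K\to B$ an order zero map. There are order zero maps $\Phi_\alpha:M_K\to I$ with $b\Phi_\alpha(x)\to b\Phi(x)$ for all $b\in I$ and $x\in M_K$. Hence an element of $I$ that is $r$-coloured in $B$ is $r$-coloured in $I$.*

(f) *Let $B$ be unital and $N\ge k\ge r\ell$. Given colours $\phi_1,\dots,\phi_r$, there are order zero maps $\Psi_1,\dots,\Psi_r:M_{2^\ell}\to B^{\otimes N}$ such that*
$$\prod_{i\in S}g_i\in\overline{\sum_cB^{\otimes N}\Psi_c(1)}\qquad\text{for } g\in\sum_cB\phi_c(1),\ |S|\ge k.$$
*Hence, if $g\geq0$ is $r$-coloured and $\eta>0$, there are such maps with $[(T_{N,k}(g)-\eta)_+]\le\sum_c[\Psi_c(1)]$.*

*Proof.* (a) is immediate.

(b) Approximate $g$ by $\sum d_c^*\phi_c(1)d_c$. Write each $d_c$ as a combination of four unitaries $u$ in the unitization, and use $\phi(1)u=u\cdot u^*\phi(1)u$.

(c) Approximating $g^{1/2}$ gives $[(g-\eta/2)_+]\le\sum[\phi_c(1)]$. So $(g-\eta)_+=\sum d_c^*d_c$ with $d_cd_c^*\in\mathrm{her}((\phi_c(1)-\eta')_+)$. Replace $\phi_c$ by $f(\phi_c)$, where $f(t)=\min(1,t/\eta')$.

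(d) Merge the $c$-th colours of all the summands into the map $\phi_{(1)}$ of Lemma 2.1.

(e) Let $(v_\alpha)$ be a quasicentral approximate unit of $I$. The maps $v_\alpha^{1/2}\Phi(\cdot)v_\alpha^{1/2}$ are asymptotically of order zero. By projectivity they are asymptotically close to order zero maps into $I$.

(f) Sort the $N$ copies of $\phi_c$, and let $\Psi_c$ be the product of the first $\ell$ resulting maps. Then $\Psi_c(1)\asymp T_{N,\ell}(\phi_c(1))$. In each term of the expansion of $\prod_{i\in S}g_i$, some colour occurs at least $\ell$ times. This gives the first assertion. The second follows from (1) by approximation. $\square$

## 3. Colours in tensor powers

**Lemma 3.1.** *Let $\phi_1,\dots,\phi_r$ be colours in a unital $B$, let $h\in\sum_cB\phi_c(1)$ be positive, and let $\eta>0$. For all large $n$ there is a self-adjoint $X\in B^{\otimes n}$ such that $T_{n,n/2}((h-\eta)_+)$ lies in the closed ideal generated by $X_+$, and also in the one generated by $X_-$.*

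*Proof.* Put $x_c=\phi_c(\mathsf e_{11}-\mathsf e_{22})$. There is $\eta_0>0$ such that, in any representation where $\|h\|>\eta$, some $x_c$ has norm at least $\eta_0$. The spectrum of $x_c$ is symmetric in every representation.

Call a set $\prod_{i=1}^n\{v_i^+,v_i^-\}\subset([-1,1]^r)^n$ a *box* if $\|v_i^+-v_i^-\|_\infty\ge\eta_0$ for at least $n/2$ indices. We first find a real polynomial $P(v_1,\dots,v_n)$, affine in each $v_i$, that takes both signs on every box.

Let $G$ be a standard Gaussian vector in $(\mathbb R^{r+1})^{\otimes n}$, and let $\hat v=(1,v)/\|(1,v)\|_2$. Put
$$P=\Big\langle G,\bigotimes_i(1,v_i)\Big\rangle,\qquad \hat P=\Big\langle G,\bigotimes_i\hat v_i\Big\rangle.$$
These have the same sign. By compactness there is $\theta<1$ with $|\langle\hat v,\hat w\rangle|\le\theta$ whenever $v,w\in[-1,1]^r$ and $\|v-w\|_\infty\ge\eta_0$.

Fix a box and let $k=\lceil3\log_2n\rceil$. Choose $k$ disjoint sets, each of $\lfloor n/2k\rfloor$ separated indices. Flipping signs on unions of these sets gives $m=2^k\ge n^3$ corners. For large $n$, their unit vectors have mutual inner products of modulus at most $\theta^{\lfloor n/2k\rfloor}\le1/(10m)$.

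So the covariance matrix of these $m$ values of $\hat P$ has spectrum in $[0.9,1.1]$. Their joint density is at most $(11/9)^{m/2}$ times that of $m$ independent $N(0,1.1)$ variables. The probability that all are $\le1$ is therefore at most $(0.85\sqrt{11/9})^m\le0.95^{n^3}$. The same bound holds for the event that all are $\ge-1$.

With probability at least $3/4$ we have $\|G\|\le2(r+1)^{n/2}$, and then $\hat P$ is $e^{O(n)}$-Lipschitz. The set of boxes has an $e^{-O(n)}$-net, as fine as needed, of size $e^{O(n^2)}$. A union bound now gives $P$ for large $n$.

Define $X$ by substituting the $i$-th copy of $(x_1,\dots,x_r)$ for $v_i$ in $P$. Let $\pi$ be an irreducible representation of $B^{\otimes n}$ that does not kill $T_{n,n/2}((h-\eta)_+)$. Then $\|\pi(h_i)\|>\eta$ for at least $n/2$ indices.

The images of the $n$ copies of $B$ generate commuting factors. By the Murray–von Neumann lemma their algebraic tensor product acts faithfully. By minimality of the spatial norm, all their product states extend to $\pi(B^{\otimes n})$. So the values of $\pi(X)$ in states include the values of $P$ on a box. Hence $\pi(X_+)\ne0$ and $\pi(X_-)\ne0$, which proves the lemma. $\square$

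The next lemma turns an uncontrolled multiplicity $C$ into a controlled one.

**Lemma 3.2.** *Let $B$ be unital, let $g\ge0$ be $r$-coloured, and let $\phi:M_K\to B$ be an order zero map with $[g]\le C[\phi(1)]$. Let $M\ge k=2^\ell\ge\max(CK,r\ell)$ and $T=T_{M,k}(g)$. There is an order zero map $\Phi:M_K\to B^{\otimes M}$ such that*
$$[T\otimes T]\le(K+r)\,[\Phi(\mathsf e_{11})\otimes1].$$

*Proof.* Put $a=\phi(1)$. By Lemma 2.1 choose $\Phi$ with $\Phi(1)=\max_ia_i$, and put $y=\Phi(\mathsf e_{11})$.

Fix $\eta>0$ and let $T_\eta=(T-\eta)_+$. Let $0\le f\le1$ be a function of $g$ that is $0$ near $0$ and $1$ on $[\eta,\infty)$. Choose $\eta'>0$ with $[f]\le C[(a-\eta')_+]$, and put $b=(1-a/\eta')_+$. For a small $\tau>0$ set
$$P=T_{M,k}(f),\qquad Q=b_1\cdots b_M,\qquad Z=(P+Q-2+\tau)_+.$$
We have $PT_\eta=T_\eta$, $\;1-Q\sqsubset\Phi(1)$, and $P-1+\tau\le Z+(1-Q)$. Compressing the last inequality by $T_\eta^{1/2}$ gives
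$$[T_\eta]\le[Z]+K[y].\tag{2}$$

Let $F$ be a scalar $M\times k$ matrix with all $k\times k$ minors non-zero, and let $W=\mathrm{diag}(f_i)F$. Then $W^*W\ge c\,P^2\otimes1_k$, where $c>0$ depends only on $F$.

For $\xi$ in the closed range of $Z$, both $\|(1-P)\xi\|$ and $\|(1-Q)\xi\|$ are at most $\sqrt\tau\|\xi\|$. So, for small $\tau$, the matrix $Y=WQZ^{1/2}$ satisfies $Y^*Y\ge c'Z\otimes1_k$ with $c'>0$. The $i$-th row of $Y$ has the left factor $f_i\prod_{j<i}b_j$. Therefore
$$k[Z]\le\sum_i\Big[f_i\prod_{j<i}b_j\Big]\le C\sum_i\Big[(a_i-\eta')_+\prod_{j<i}b_j\Big]\le C[\Phi(1)]\le k[y].\tag{3}$$
The third inequality holds because the elements in that sum are mutually orthogonal.

By Lemma 2.2(f) there are $y_1,\dots,y_r\geq 0$ with $k[y_c]\le[1]$ and $[T_\eta]\le\sum_ck[y_c]$. By (3),
$$[Z\otimes T_\eta]\le\sum_ck[Z\otimes y_c]\le\sum_ck[y\otimes y_c]\le r[y\otimes1].$$
Together with (2), this gives $[T_\eta\otimes T_\eta]\le(K+r)[y\otimes1]$. Let $\eta\to0$. $\square$

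**Proposition 3.3.** *Put $\beta_r=1/(8\lceil\log_28r\rceil)$. For each $r$ there is $N$ with the following property. If $g\ge0$ is $r$-coloured in a unital $B$ and $\eta>0$, then some colour $\phi$ in $B^{\otimes N}$ satisfies*
$$\big[T_{N,(1-\beta_r)N}((g-\eta)_+)\big]\le2[\phi(1)].$$

*Proof.* Let $\mathcal U$ be the universal unital C\*-algebra generated by $r$ colours $\phi_c$ and $r$ contractions $d_c$. Put $h=\sum d_c^*\phi_c(1)d_c$. By Lemma 2.2(c), some unital $\pi:\mathcal U\to B$ sends $h$ to $(\min(1,g/\eta)-\frac14)_+$. Then $(g-\eta)_+\sqsubset\pi((h-\frac12)_+)$. So it suffices to treat the single element $(h-\frac12)_+\in\mathcal U$.

By the proof of Lemma 2.2(b), $h\in\sum_{c=1}^{4r}\mathcal U\phi_c'(1)$ for some colours $\phi'_c$. Put $p=\lceil\log_24r\rceil$ and $K=2^p$. Choose an even $n\ge8rp$ and a contraction $X$ as in Lemma 3.1, for $T=T_{n,n/2}((h-\frac14)_+)$.

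Let $b_1,\dots,b_{4r}$ be distinct members of the orthogonal family $X_\pm\otimes\dots\otimes X_\pm$ with $p$ factors. Let $\Psi_c:M_K\to\mathcal U^{\otimes n}$ be given by Lemma 2.2(f). With $n'=(p+1)n$, the map
$$\psi=\sum_cb_c\otimes\Psi_c:M_K\to\mathcal U^{\otimes n'}$$
has order zero. The closed ideal generated by $\psi(1)$ contains $T^{\otimes(p+1)}$, and hence contains $T_{n',n'-n/2}((h-\frac14)_+)$. So $G=T_{n',n'-n/2}((h-\frac12)_+)$ satisfies $[G]\le C[\psi(1)]$ for some $C$.

Since $G\sqsubset\sum h_i$, it is $4r$-coloured by Lemma 2.2(d). For a large power of two $k$, Lemma 3.2 gives
$$[T_{2k,k}(G)^{\otimes2}]\le(K+4r)[\Phi(\mathsf e_{11})\otimes1]\le2[\Phi(1)\otimes1].$$
Let $\phi$ be the restriction of $\Phi\otimes1$ to a unital copy of $M_2$.

Take $N=4kn'$, viewed as $4k$ blocks of length $n'$. If at most $\beta_rN=kn/2$ coordinates vanish, then at most $k$ blocks contain more than $n/2$ vanishing coordinates. Hence $T_{N,(1-\beta_r)N}((h-\frac12)_+)\sqsubset T_{2k,k}(G)^{\otimes2}$. $\square$

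This gives no bound on $N$. The explicit tolerance $\beta_r$ lets us obtain one by recursion.

For $g\ge0$, let $\kappa(g)$ be the least $r$ such that $g$ is $r$-coloured in $\mathrm{her}(g)$. It depends only on $\mathrm{her}(g)$.

**Theorem 3.4.**

(a) *For every $\gamma>0$ there are arbitrarily large $r$ such that $\kappa(g)\le r$ implies $\kappa(g^{\otimes N})\le8$ for all $N\ge2^{\gamma r}$.*

(b) *For every $r$ there is $N_0$ with the following property. Let $K=2^\ell\ge8$ and $n=2N_0\ell K^2$. If $\kappa(g)\le r$ and $\eta>0$, then some positive $y\in\mathrm{her}(g)^{\otimes n}$ satisfies*
$$K[y]\le[g^{\otimes n}],\qquad[(g-\eta)_+^{\otimes n}]\le(K+8)[y].$$

*Proof.* (a) Let $\mathcal G(r,N,\beta)$ be the statement that $T_{N,(1-\beta)N}(g)$ is $8$-coloured whenever $g\ge0$ is $r$-coloured in a unital algebra. By Proposition 3.3 and Lemma 2.2(b), for each $r$ the statement $\mathcal G(r,N,\beta_r)$ holds for some $N$. We claim that, for positive integers $t,q$,
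$$\mathcal G(r,N,\beta),\quad 8tq\le r,\quad(1-\beta)^q\le\tfrac1{2t}\quad\Longrightarrow\quad\mathcal G(tr,N^{q+1},\beta/2).\tag{4}$$

First let $g$ be $r$-coloured. Regard the $N^q$ tensor factors as the leaves of an $N$-ary tree. For a vertex $v$, the sum $g_v$ of the copies of $g$ below $v$ is $r$-coloured, by Lemma 2.2(d). For an internal vertex $v$, let $G_v$ be the $\lceil(1-\beta)N\rceil$-th largest of the $g_w$, where $w$ runs over the children of $v$.

Each $G_v$ is $8$-coloured in the tensor factors below $v$. Applying Lemma 2.2(d) on each of the $q$ levels shows that $\sum_vG_v$ is $8q$-coloured. At a point of the joint spectrum where all $G_v$ vanish, fewer than $((1-\beta)N)^q$ leaves are non-zero. So $T_{N^q,N^q/2t}(g)\sqsubset\sum_vG_v$, and this element is $8q$-coloured.

Now let $g$ be $tr$-coloured. Approximate it by $g'=\sum b_c\phi_c(1)$. Split the colours into $t$ groups of size $r$, and let $g^{(s)}$ be the sum of the $\phi_c(1)$ in group $s$. By pigeonhole, every product $\prod_{i\in S}g_i'$ with $|S|\ge N^q/2$ lies in the closed left ideal generated by $\sum_sT_{N^q,N^q/2t}(g^{(s)})$. By (1), $G=T_{N^q,N^q/2}(g)$ is $8tq$-coloured, hence $r$-coloured.

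So $T_{N,(1-\beta)N}(G)$ is $8$-coloured. Since $T_{N^{q+1},(1-\beta/2)N^{q+1}}(g)\sqsubset T_{N,(1-\beta)N}(G)$, this proves (4).

Suppose that $r$ is large and $\beta\ge r^{-1/4}$, as is the case for $\beta_r$. Take $t=\lfloor\sqrt r\rfloor$ and $q=\lceil r^{1/4}\ln2t\rceil$. Then (4) applies, $\beta/2\ge(tr)^{-1/4}$, and $q+1\le t/2$. So the step can be iterated, and each step at least halves $(\log N)/r$.

We thus obtain $\mathcal G(r,N,\beta)$ with $N\le2^{\gamma r}$ for arbitrarily large $r$. Apply it in the unitization of $\mathrm{her}(g)$. For $N'\ge N$ we have $g^{\otimes N'}\sqsubset T_{N,(1-\beta)N}(g)\otimes1$. Lemma 2.2(e) moves the colours into the ideal $\mathrm{her}(g)^{\otimes N'}$.

(b) Work in the unitization of $\mathrm{her}(g)$, and put $g'=(g-\eta/2)_+$. Proposition 3.3 gives $N_0$ and a colour $\phi$ with $[g'^{\otimes N_0}]\le2[\phi(1)]$. So $g'^{\otimes N_0\ell}$ is $8$-coloured, and its class is at most $K[\phi^{\otimes\ell}(1)]$.

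Lemma 3.2 with $M=k=K^2$ gives an order zero map $\Phi$ from $M_K$ with $[g'^{\otimes n}]\le(K+8)[\Phi(\mathsf e_{11})]$. By Lemma 2.2(e), we may take $\Phi$ with values in $\mathrm{her}(g)^{\otimes n}$ once $g'^{\otimes n}$ is replaced by $(g'^{\otimes n}-(\eta/2)^n)_+$. Then $y=\Phi(\mathsf e_{11})$ works. $\square$

## 4. The augmentation ideal

From now on tensor products are minimal. Put $B_\infty=\ell^\infty(B)/c_0(B)$. We shall construct counterexamples under the following hypothesis.

> **(H)** $H$ is separable and $\varepsilon$ is bounded. For some $r_0\ge1$, every element of $J=\ker\varepsilon$ is $r_0$-coloured in $J$.

**Lemma 4.1.** *Suppose that $H$ is separable and $\varepsilon$ is its only character. Then (H) holds if $J$ is unital. It also holds if $\mathcal O$ is finitely generated and has no $*$-character other than $\varepsilon$.*

*Proof.* Let $\Lambda\subset J$ be the algebraic left ideal of $H$ generated by the elements $\phi(1)$, for all colours $\phi$. It is invariant under unitary conjugation, so it is two-sided. Colours lift, so $H/\overline\Lambda$ has no non-zero square-zero elements and is commutative. Hence $\overline\Lambda=J$.

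It suffices to find finitely many elements of $\Lambda$ that generate $J$ as a closed left ideal. If $J$ is unital, its unit will do.

In the second case put $J_0=J\cap\mathcal O$. Then $J_0=J_0^2$. Otherwise there would be a non-zero Hermitian $\varepsilon$-derivation $D$, and the convolution exponentials $\exp_\star(tD)$ would give non-trivial $*$-characters.

Let $z$ be a column of finitely many algebra generators of $\mathcal O$ lying in $J_0$. They generate $J_0$ as a left ideal. Since $J_0=J_0^2$, we have $z=az$ for a matrix $a$ over $J_0$. Choose $a'$ over $\Lambda$ with $\|a-a'\|<1$. Then $z=(1-a+a')^{-1}a'z$ has entries in $\Lambda$. $\square$

For a positive contraction $e$ in a unital C\*-algebra, define
$$\operatorname{cost}(e)=\sup_{0<t<1}\kappa((e-t)_+).$$
We compare this with a condition that involves only countably many contractions.

> $(W_r)$ For all rational $0<t<t'<1$ there are colours $\phi_c$ and contractions $d_c$, $1\le c\le r$, with $(e-t')_+=\sum_cd_c^*\phi_c(1)d_c$ and $(t-e)_+\phi_c(1)=0$.

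**Lemma 4.2.** $\operatorname{cost}(e)\le r\ \Rightarrow\ (W_r)\ \Rightarrow\ \operatorname{cost}(e)\le4r$.

*Proof.* For the first implication, apply Lemma 2.2(c) in $\mathrm{her}((e-t)_+)$.

For the second, let $0<\tau<t<t'$. Take $f$ equal to $0$ on $[0,\tau]$ and to $1$ on $[t,1]$. The colours $\phi_c$ and the elements $f(e)d_cf(e)$ lie in $\mathrm{her}((e-\tau)_+)$. So $(e-t')_+$ is $4r$-coloured there. Let $t'\downarrow\tau$. $\square$

Assume (H) until the end of the proof of Theorem 7.3, and put $r_H=4r_0$.

**Lemma 4.3.** *There is a positive contraction $u\in H_\infty$ that commutes with $H$ and satisfies $(1-u)J=0$ and $\operatorname{cost}(u)\le r_H$.*

*Proof.* Take a quasicentral approximate unit $(v_i)$ of $J$ with $v_{i+1}v_i=v_i$. By Lemma 2.2(c),
$$(v_i-1/i)_+=\sum_{c\le r_0}d_{i,c}^*\phi_{i,c}(1)d_{i,c}$$
with colours in $J$. Passing to a subsequence, we may assume that $\|(1-v_{i+1})\phi_{i,c}(1)\|\to0$.

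Put $u_m=\frac1m\sum_{i=m+1}^{2m}v_i$ and $u=(u_m)$. The first two properties are clear.

Given $t<t'$, let $i(m)=2m-\lfloor tm\rfloor$. Then $u_m\ge t-2/m$ where $v_{i(m)+1}>0$, and $u_m\le t+1/m$ where $v_{i(m)}<1$. So the colours $(\phi_{i(m),c})_m$ and the contractions $(d_{i(m),c})_m\,(u-t')_+^{1/2}$ verify $(W_{r_0})$. $\square$

## 5. Segments and frames

A *segment* is a separable unital C\*-algebra $B$ with commuting coactions $\lambda:B\to H\otimes B$ and $\delta:B\to B\otimes H$, together with a unital homomorphism $\rho:H\to B$ equivariant for both. *Morphisms* are unital homomorphisms that preserve $\lambda$, $\delta$ and $\rho$.

Let $\mathsf A(B)$ be the algebra of $\lambda$-invariant elements; it carries the coaction $\delta$. Let $B_{\rm inv}$ be the algebra of elements invariant under both coactions. We use three constructions.

**The vertex.** This is $V=H\otimes H$, with $\lambda=\Delta\otimes\mathrm{id}$, $\delta=\mathrm{id}\otimes\Delta$ and $\rho=\Delta$.

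**The cotensor product.** Let $B_1\square B_2\subset B_1\otimes B_2$ be the closed span of the sums $\sum_kb_k\otimes b_k'$, where
$$\delta(b_k)=\sum_lb_l\otimes u_{lk},\qquad\lambda(b_k')=\sum_lu_{kl}\otimes b_l'\tag{5}$$
for a finite-dimensional corepresentation $(u_{kl})$.

The spectral projections of either coaction are bounded and commute with the other coaction. So we may take the $b_k,b'_k$ algebraic for both coactions. Thus $B_1\square B_2$ is the closure of the usual algebraic cotensor product, and $\square$ is associative.

It is a segment for the outer coactions and $\rho=(\rho_1\otimes\rho_2)\Delta$. The maps $\iota_1=(\mathrm{id}\otimes\rho_2)\delta_1$ and $\iota_2=(\rho_1\otimes\mathrm{id})\lambda_2$ are morphisms $B_i\to B_1\square B_2$. We have $\iota_1(c)=c\otimes1$ for $c\in(B_1)_{\rm inv}$, and $\iota_2(a)=1\otimes a$ for $a\in\mathsf A(B_2)$.

**The join.** This is
$$\mathcal J(B)=\{f\in C([0,1],B\otimes H):f(0)\in\rho(H)\otimes H,\ f(1)\in\delta(B)\},$$
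with coactions $\lambda\otimes\mathrm{id}$ and $\mathrm{id}\otimes\Delta$, and the constant map $\delta\rho$.

Write $B^\sharp$ for any finite iterate of $B\mapsto B_\infty$. Lower iterates embed in higher ones as constant sequences. A map $H^{\otimes k}\to B^\sharp$ is *admissible* if it is represented by a family of unital completely positive maps into $B$ that are equivariant for both outer coactions.

**Definition.** A *frame* of $B$ is a triple $(\varphi,e,o)$. Here $\varphi:V\to B^\sharp$ is admissible with $\varphi\Delta=\rho$. The elements $e,o\in B^\sharp_{\rm inv}$ are positive contractions that commute with each other and with $\varphi(V)$, and
$$(1-e)(1-o)\big(\varphi(xy)-\varphi(x)\varphi(y)\big)=0\qquad(x,y\in V).$$
Let $\nu(B)$ be the least value of $\operatorname{cost}(o)$, computed in $B^\sharp_{\rm inv}$, over all frames $(\varphi,0,o)$.

Thus $\nu(B)\le r$ says that the bundle is approximately trivial away from a region covered by $r$ colours. A morphism $B\to B'$ gives $\nu(B')\le\nu(B)$.

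The next lemma says that two trivializations agree away from a region of cost $r_H$.

**Lemma 5.1.** *Let $\Phi:H^{\otimes3}\to B^\sharp$ be admissible. Let $z\in B_{\rm inv}^\sharp$ be a positive contraction that commutes with its range and satisfies $z(\Phi(xy)-\Phi(x)\Phi(y))=0$. In the next iterate put $p=\min(z,\Phi(1\otimes u\otimes1))$. Then $p\in B^\sharp_{\rm inv}$ commutes with $\Phi(H^{\otimes3})$, $\operatorname{cost}(p)\le r_H$, and*
$$(z-p)\big(\Phi\circ(\mathrm{id}\otimes\Delta)-\Phi\circ(\Delta\otimes\mathrm{id})\big)=0.$$

*Proof.* The formula $\Theta(f\otimes x)=f(z)\Phi(x)$ defines a homomorphism on $C_0(0,1]\otimes(H^{\otimes3})_\infty$. Put $q=\Phi(1\otimes u\otimes1)$. Since $u$ commutes with $H$, each $f(z)q^k$ with $f(0)=0$ commutes with $\Phi(H^{\otimes3})$. Hence so does $p$.

We have $(p-t)_+\asymp\Theta\big((\mathrm{id}-t)_+\otimes(1\otimes(u-t)_+\otimes1)\big)$. Tensoring the colours for $(u-t)_+$ with $(\mathrm{id}-t)_+$ and applying $\Theta$ gives the bound on the cost.

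Finally, $\mathrm{id}\otimes\Delta-\Delta\otimes\mathrm{id}$ takes values in $\ker(\mathrm{id}\otimes\varepsilon\otimes\mathrm{id})=H\otimes J\otimes H$. On this ideal $z(1-q)\Phi$ vanishes, and $z-p\sqsubset z(1-q)$. $\square$

**Lemma 5.2.** *Let $(\varphi_i,e_i,o_i)$ be frames of $B_i$, $i=1,2$, with $\operatorname{cost}(o_i)\le s$. Then $B_1\square B_2$ has a frame $(\varphi,e,o)$ with $e=\min(1,2e_1,2e_2)$ and $\operatorname{cost}(o)\le s+r_H$.*

*Proof.* The map $\Phi=(\varphi_1\otimes\varphi_2)(\mathrm{id}\otimes\Delta\otimes\mathrm{id})$ is admissible for $B_1\square B_2$. Its range commutes with $e_1,e_2,o_1,o_2$. Since $\varphi_i\Delta=\rho_i$,
$$\Phi\circ(\mathrm{id}\otimes\Delta)=\iota_1\varphi_1,\qquad\Phi\circ(\Delta\otimes\mathrm{id})=\iota_2\varphi_2.$$
Apply Lemma 5.1 with $z=\min(1,4-4\max(e_1,e_2,o_1,o_2))$ to obtain $p$. Let $0\le w\le1$ be a function of $e_1$ that is $1$ on $[0,\frac12]$ and $0$ on $[\frac34,1]$. Put
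$$\varphi=w\,\iota_1\varphi_1+(1-w)\,\iota_2\varphi_2,\qquad o=\min(1,\max(2o_1,2o_2,p)).$$
Then $\varphi\Delta=\rho$. Conjugating by invariant lifts of $w^{1/2}$ and $(1-w)^{1/2}$ shows that $\varphi$ is admissible.

The elements $e_i,o_i,p$ are central in the algebra they generate together with $\Phi(H^{\otimes 3})$. Consider an irreducible representation of this algebra in which $e,o<1$. There $o_1,o_2<\frac12$ and $p<1$.

- If $e_1\le\frac12$, then $\varphi=\iota_1\varphi_1$, which is multiplicative.
- If $e_1>\frac12$, then $e_2<\frac12$, so $\iota_2\varphi_2$ is multiplicative. Either $w=0$, or $z=1>p$ and $\iota_1\varphi_1=\iota_2\varphi_2$. In both cases $\varphi=\iota_2\varphi_2$.

So $(\varphi,e,o)$ is a frame. Finally,
$$(o-t)_+\asymp(o_1-t/2)_++(o_2-t/2)_++(p-t)_+.$$
The first two terms are coloured in commuting algebras. Lemma 2.2(d) and (a) give the bound on the cost. $\square$

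**Lemma 5.3.** $\nu(\mathcal J(B))\le\nu(B)+r_H$.

*Proof.* Let $(\varphi,0,o)$ be a frame of $B$, and let $t$ be the coordinate on $[0,1]$. Apply Lemma 5.1 in the segment $C([0,1],B\otimes H)$, with $\Phi=\varphi\otimes\mathrm{id}$ and $z=\min(1,3t,3-3t,2-2o)$. The two maps compared in that lemma are $\delta\varphi$ and the homomorphism $\rho\otimes\mathrm{id}$.

Let $0\le w(t)\le1$ be $0$ on $[0,\frac13]$ and $1$ on $[\frac23,1]$. Put
$$\varphi'=w\,\delta\varphi+(1-w)(\rho\otimes\mathrm{id}),\qquad o'=\max(\min(1,3t,2o),p).$$
These satisfy the boundary conditions of $\mathcal J(B)$.

Suppose $o'<1$ in an irreducible representation, as above. If $t\le\frac13$, then $\varphi'=\rho\otimes\mathrm{id}$. If $t>\frac13$, then $o<\frac12$, and either $w=1$ or $z=1>p$. So $\varphi'=\delta\varphi$, which is multiplicative. Thus $(\varphi',0,o')$ is a frame.

The colours for $(p-\tau)_+$ vanish at both endpoints. For $(\min(1,3t,2o)-\tau)_+$, use $(t-\tau/3)_+$ times the colours for $(o-\tau/2)_+$. All these colours lie in $\mathcal J(B)^\sharp_{\rm inv}$, so $\operatorname{cost}(o')\le\operatorname{cost}(o)+r_H$. $\square$

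**Proposition 5.4.** *There are integers $s$ and $N_*$ such that $\nu(B)\le4s$ implies $\nu(\mathcal J(B^{\square N}))\le s$ for all $N\ge N_*$.*

*Proof.* Apply Theorem 3.4(a) with $\gamma=1/(8r_H)$. Put $k=\lceil\gamma r\rceil$, $N_*=2^k$ and $s=\lfloor r/4\rfloor$. Take $r$ so large that $8+(k+1)r_H\le s$.

If $\nu(B)\le4s$, then $B$ has a frame $(\varphi,e,0)$ with $\operatorname{cost}(e)\le r$, by exchanging the roles of $e$ and $o$. Applying Lemma 5.2 $k$ times gives a frame $(\varphi',e',o')$ of $B^{\square N_*}$ with
$$e'=\min(1,N_*\min_ie_i),\qquad\operatorname{cost}(o')\le kr_H.$$
Since $(e'-t)_+\asymp\prod_i(e_i-t/N_*)_+$, Theorem 3.4(a) gives $\operatorname{cost}(e')\le8$. The frame $(\varphi',0,\max(e',o'))$ shows that $\nu(B^{\square N_*})\le8+kr_H$. Now use the morphism $B^{\square N_*}\to B^{\square N}$ and Lemma 5.3. $\square$

## 6. Isometric intertwiners

Fix a unitary corepresentation $U$ of dimension $m$. Say that a segment $B$ has *type $(R,S)$* if there is $x\in M_{S\times Rm}(\mathsf A(B))$ with
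$$x^*x=1,\qquad\delta(x)=x_{12}\,(U^{\oplus R})_{13}.\tag{6}$$
Type is preserved by morphisms.

Put $W=U\oplus1$, and consider the C\*-algebra
$$\mathcal L=\{a\in M_{m+1}(\mathsf A(B)):\delta(a)=W_{13}^*a_{12}W_{13}\}.$$
Let $L,E\in\mathcal L$ be the projections onto the summands $U$ and $1$. The algebra $B_{\rm inv}$ embeds diagonally in $\mathcal L$ and commutes with $L$ and $E$. Type $(R,S)$ means that $R[L]\le S[E]$ in $\mathcal L$. Since $L$ and $E$ are projections, it suffices to prove this inequality in $\mathcal L^\sharp$.

**Lemma 6.1.** *Let $e\in B_{\rm inv}^\sharp$ be a positive contraction. Suppose that, for all $0<t<t'<1$,*
$$R[L(e-t')_+]\le S[E(e-t)_+],\qquad R[L(t-e)_+]\le S[E(t'-e)_+].$$
*Then $B$ has type $(kR,(k+1)S)$ for every $k\ge1$.*

*Proof.* For $1\le i\le k$ put
$$a_i=\Big(e-\frac{i-1/2}{k+1}\Big)_+,\qquad b_i=\Big(\frac{i+1/2}{k+1}-e\Big)_+.$$
For small $\eta>0$ the element $(a_i-\eta)_++(b_i-\eta)_+$ is invertible. So $R[L]\le S([Ea_i]+[Eb_i])$. Sum over $i$ and use $b_ia_{i+1}=0$. $\square$

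**Proposition 6.2.** *Put $R_j=2^{j^2}$ and $S_j=m(1+2^{3-j})R_j$, and fix $r$. For every large $j$ there is $n$ with the following property. If $\nu(B)\le r$ and $B$ has type $(R_{j+1},S_{j+1})$, then $\mathcal J(B^{\square N})$ has type $(R_j,S_j)$ for all $N>n$.*

*Proof.* Put
$$k=2^j,\quad K=4^j,\quad\sigma=\frac{S_{j+1}}{R_{j+1}}=m\Big(1+\frac4k\Big),\quad R=\frac{R_j}{k^2},\quad S=\Big(1+\frac1k\Big)\sigma R.$$
Let $n=j\cdot4N_0jK^2$, with $N_0$ from Theorem 3.4(b). For large $j$ the following hold:

- $R$ and $S$ are integers, and $n\le R/k$;
- $kR_{j+1}$ divides $K^j$;
- $(K+8)^j\le(1+1/k)K^j$.

Take a frame $(\varphi,e_0,0)$ of $B$ with $\operatorname{cost}(e_0)\le r$. Work in $B^{\square(n+1)}$. Let $e_1,\dots,e_n$ be the copies of $e_0$ in the first $n$ factors, and put $e=\min_{1\le i\le n}e_i$. We check the hypotheses of Lemma 6.1.

*Where $e$ is large.* Apply Theorem 3.4(b) to $g=(e_0-t)_+$ and $\eta=t'-t$, and take a $j$-fold tensor power. This gives an invariant $y\ge0$, supported in the first $n$ factors, with
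$$K^j[y]\le[(e-t)_+],\qquad[(e-t')_+]\le(1+\tfrac1k)K^j[y].$$
The element $y$ commutes with the entries of the isometry (6) of the last factor. Hence $R_{j+1}[Ly]\le S_{j+1}[Ey]$. By the divisibility of $K^j$,
$$R[L(e-t')_+]\le R(1+\tfrac1k)K^j[Ly]\le SK^j[Ey]\le S[E(e-t)_+].$$

*Where $e$ is small.* Let $X_i$ be the image of the matrix $(\varphi(1\otimes u_{ab}))_{a,b}$ under the $i$-th morphism $B\to B^{\square(n+1)}$. It intertwines $U$ with $m$ copies of the trivial corepresentation. Since $e_0$ commutes with $\varphi(V)\supset\rho(H)$, the entries of $X_i$ commute with all of $e_1,\dots,e_n$. The matrix $X_i$ is unitary wherever $e_i<1$.

Let $v_i:\mathbb C^R\to\mathbb C^{R+n}$ be the shift by $i$ places, and put
$$Y=\sum_{i=1}^n(1-e_i)\,v_i\otimes X_i.$$
Take an irreducible representation, with $e<1$, of the algebra generated by the $e_i$ and the entries of the $X_i$. Let $i$ be the least index with $e_i<1$. Block rows $i+1,\dots,i+R$ of $Y$ form a triangular matrix with invertible diagonal $(1-e_i)X_i$. So $Y^*Y$ is invertible in this representation.

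Hence $Y^*Y$ is invertible in the quotient where $e\le t$. The element $Y(t-e)_+^{1/2}$ therefore gives
$$R[L(t-e)_+]\le(R+n)m\,[E(t-e)_+]\le S[E(t'-e)_+].$$

By Lemma 6.1, $B^{\square(n+1)}$ has type $(kR,(k+1)S)$. So does $B^{\square N}$ for $N>n$; let $x$ be a corresponding isometry.

In $\mathcal J(B^{\square N})$, apply Lemma 6.1 again, with $e$ the coordinate on $[0,1]$. Its first hypothesis is witnessed by $\delta(x)$ and its second by $1\otimes U$, each multiplied by a scalar cutoff. We obtain type $(k^2R,(k+1)^2S)$. Finally, $k^2R=R_j$, and for large $j$
$$(k+1)^2S=m(1+\tfrac1k)^3(1+\tfrac4k)R_j\le m(1+\tfrac8k)R_j=S_j.\qquad\square$$

## 7. The counterexamples

Fix $s$ as in Proposition 5.4. For large $j$, let $\mathcal C_j$ be the class of segments with $\nu\le s$ and of type $(R_j,S_j)$. It contains $V$, using the frame $(\mathrm{id},0,0)$ and the intertwiner $1\otimes U$.

**Lemma 7.1.** *There is a segment $B_j$ of type $(R_j,S_j)$, with $\nu(B_j)\le4s$, that has a morphism to every member of $\mathcal C_j$.*

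*Proof.* A frame $(\varphi,0,o)$ together with witnesses for $(W_s)$ is a solution of countably many continuous relations. The unknowns are an admissible map and countably many invariant contractions. Here a colour is encoded by a square-zero contraction $a$, with $\phi(1)=|a|+|a^*|$. Enumerate the relations.

Choose a set $\{B^\alpha\}$ of representatives of the isomorphism classes in $\mathcal C_j$. By Lemma 4.2, the relations have a solution in each $(B^\alpha)^\sharp$. So for every $n$ we can choose data in $B^\alpha$ itself that satisfy the first $n$ relations to within $1/n$. Also choose an isometry (6) in each $B^\alpha$.

Let $B_j\subset\prod_\alpha B^\alpha$ be generated by $\rho(H)$, the ranges of the chosen completely positive maps, the chosen contractions, and the entries of the isometry. This algebra is separable.

The algebra $B_j\otimes H$ embeds in $\prod_\alpha(B^\alpha\otimes H)$, and likewise on the left. Moreover, $B_j$ is generated by elements that are algebraic for both coactions. So the coactions restrict to $B_j$ and make it a segment.

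The chosen data form an exact solution in $(B_j)_\infty$, so $\nu(B_j)\le4s$ by Lemma 4.2. The coordinate projections are the required morphisms. $\square$

Since $B_j$ maps to $V$, the map $\rho$ is injective for $B_j$, and hence for all its cotensor powers.

Call a unital homomorphism *null-homotopic* if a point-norm continuous path of unital homomorphisms joins it to a character.

**Lemma 7.2.** *Let $\Psi:B\to\mathcal J(B')$ be a morphism, and suppose $\rho'$ is injective. For every $M\ge1$ there is an equivariant null-homotopic homomorphism $\mathsf A(B^{\square M})\to\mathsf A(B'^{\square M})$.*

*Proof.* The maps $\Psi_t=(\mathrm{id}\otimes\varepsilon)\,\mathrm{ev}_t\Psi:B\to B'$ are left-equivariant. The boundary condition at $1$ shows that $\Psi_1$ is a morphism. The boundary condition at $0$ shows that $\Psi_0=\rho'\beta$ for a left-equivariant $\beta:B\to H$. Then $\beta=(\mathrm{id}\otimes\chi)\lambda$, where $\chi=\varepsilon\beta$ is a character.

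We show by induction on $M$ that the morphism $\Psi_1^{\otimes M}$ is null-homotopic on $\mathsf A(B^{\square M})$. For $M=1$ this holds because $\Psi_0=\chi(\cdot)1$ on $\mathsf A(B)$.

Let $M>1$. Condition (5) involves only the left coaction of the last factor. So $\Psi_1^{\otimes(M-1)}\otimes\Psi_t$ is a path of left-equivariant homomorphisms $B^{\square M}\to B'^{\square M}$. By (5), $\mathrm{id}\otimes\beta=\delta\circ(\mathrm{id}\otimes\chi)$ on $B^{\square(M-1)}\square B$. Therefore
$$\Psi_1^{\otimes(M-1)}\otimes\Psi_0=\iota_1\circ\Psi_1^{\otimes(M-1)}\circ(\mathrm{id}\otimes\chi).$$
All three maps on the right preserve left-invariant elements. The middle one is null-homotopic on them, by induction. $\square$

**Theorem 7.3.** *Under (H), there is a free coaction of $H$ on a separable unital C\*-algebra $A$ that has an equivariant null-homotopic endomorphism. There is also an equivariant unital homomorphism $A\to A\circledast H$.*

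*Proof.* By Propositions 5.4 and 6.2 there is $j_0$ such that, for each $j\ge j_0$, some $N_j$ satisfies $\mathcal J(B_{j+1}^{\square N_j})\in\mathcal C_j$. So there is a morphism $B_j\to\mathcal J(B_{j+1}^{\square N_j})$.

Put $M_{j_0}=1$, $M_{j+1}=N_jM_j$ and $A_j^U=\mathsf A(B_j^{\square M_j})$. Lemma 7.2 gives equivariant null-homotopic maps
$$A_{j_0}^U\to A_{j_0+1}^U\to A_{j_0+2}^U\to\cdots.$$

Let $A$ be the full unital free product of all the $A_j^U$, where $U$ runs over the countably many irreducible corepresentations. Each factor has a character, so $A\ne0$. The universal property gives a coaction $\delta$ on $A$, which is injective because $(\mathrm{id}\otimes\varepsilon)\delta=\mathrm{id}$.

For each $U$, an isometry (6) over $A^U_{j_0}$ gives $x_{12}^*\delta(x)=(U^{\oplus R})_{13}$. So the span of $(A\otimes1)\delta(A)$ contains the algebraic tensor product of $A$ and $\mathcal O$. Hence the coaction is free.

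The maps $A_j^U\to A_{j+1}^U$ and their homotopies assemble into a path $(\theta_t)$ of unital endomorphisms of $A$. Here $\theta_1$ is equivariant and $\theta_0$ is a character. Define
$$F(a)(t)=(\theta_t\otimes\mathrm{id})\delta(a).$$
Then $F(a)(0)\in1\otimes H$ and $F(a)(1)=\delta(\theta_1(a))$. By coassociativity, $F:A\to A\circledast H$ is equivariant. $\square$

**Proof of Theorem B.** Suppose first that $H$ is separable and has no characters. The completion of $\mathcal O$ in the norm $\max(\|a\|,|\varepsilon(a)|)$ is $H^+=H\oplus\mathbb C$. It is a compact quantum group: its coproduct has components $\Delta,\mathrm{id},\mathrm{id},\varepsilon$. By Lemma 4.1 it satisfies (H). Let $(A,\delta^+)$ and $(\theta_t)$ be given by Theorem 7.3 for $H^+$.

Let $\delta':A\to A\otimes H$ be $\delta^+$ followed by the quotient map $H^+\to H$. Let $\pi:A\to\bar A=A/\ker\delta'$ be the quotient map. Then $\bar A\ne0$, and $\delta'$ induces an injective coaction of $H$ on $\bar A$ [DHN, §1.2.5]. This coaction is free, being a quotient of a free one. The maps $(\pi\theta_t\otimes\mathrm{id})\delta'$ vanish on $\ker\delta'$. As above, they define an equivariant homomorphism $\bar A\to\bar A\circledast H$. This proves case 2.

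In case 1, $H$ is separable. If it has no characters, case 2 applies. Otherwise its only character is $\varepsilon$, and Lemma 4.1 and Theorem 7.3 apply. $\square$

**Proof of Theorem A.** Suppose $H$ has a character other than $\varepsilon$. The characters of $H$ form a compact group [DHN, §2.1], and the fundamental corepresentation embeds it in a unitary group. A non-trivial compact Lie group has a non-trivial torsion element. So (BU) holds by [DHN, Theorem 2.2].

Now suppose $H$ has no such character. If $H$ is full, Theorem B(1) applies. If $H$ is reduced and has a character, then it is coamenable and equals the full algebra [BMT], so Theorem B(1) applies again. If $H$ is reduced and has no character, Theorem B(2) applies. $\square$

## References

[BDH] P. F. Baum, L. Dąbrowski, P. M. Hajac, *Noncommutative Borsuk–Ulam-type conjectures*, Banach Center Publ. 106 (2015); arXiv:1502.05756.

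[BMT] E. Bédos, G. J. Murphy, L. Tuset, *Co-amenability of compact quantum groups*, J. Geom. Phys. 40 (2001).

[CD] A. Chirvasitu, A. Dąbrowski, *Nullhomotopic equivariant shifts and Borsuk-Ulam-compatible compact abelian groups*, arXiv:2610.10111.

[CP] A. Chirvasitu, B. Passer, *Invariants in noncommutative dynamics*, arXiv:1804.01434.

[DHN] L. Dąbrowski, P. M. Hajac, S. Neshveyev, *Noncommutative Borsuk-Ulam-type conjectures revisited*, arXiv:1611.04130.

[GHTW] E. Gardella, P. M. Hajac, M. Tobolski, J. Wu, *The local-triviality dimension of actions of compact quantum groups*, arXiv:1801.00767.

[HM] P. M. Hajac, T. Maszczyk, *Pullbacks and nontriviality of associated noncommutative vector bundles*, arXiv:1601.00021.

[HNPSZ] P. M. Hajac, R. Nest, D. Pask, A. Sims, B. Zieliński, *The K-theory of twisted multipullback quantum odd spheres and complex projective spaces*, J. Noncommut. Geom. 12 (2018).

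[KR] E. Kirchberg, M. Rørdam, *When central sequence C\*-algebras have characters*, arXiv:1409.1395.

[L] T. A. Loring, *Lifting solutions to perturbing problems in C\*-algebras*, Fields Institute Monographs 8, 1997.

[O] OpenAI, preprint on the Kirchberg–Rørdam character criterion (2026), Corollary 1.3, as quoted in arXiv:2610.28473.

[P] B. Passer, *Free actions on C\*-algebra suspensions and joins by finite cyclic groups*, arXiv:1510.04100.

[RR] L. Robert, M. Rørdam, *Divisibility properties for C\*-algebras*, Proc. London Math. Soc. 106 (2013).

[W] W. Winter, *Strongly self-absorbing C\*-algebras are Z-stable*, arXiv:0905.0583.

[WZ] W. Winter, J. Zacharias, *Completely positive maps of order zero*, arXiv:0903.3290.
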